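\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title[Where the prime cannot be lowered]{Around Donkin's Tilting Module
Conjecture: where the prime cannot be lowered}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G=\SL_n$ in odd characteristic $p$, we consider the tilting modules near the
Steinberg weight that lift projective indecomposable $G_1$-modules. We prove that
tensoring with the Steinberg module splits every matrix of endomorphisms of these
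modules if and only if $p\geq 2h-2$. So Jantzen's bound, which can be lowered for
the Tilting Module Conjecture, is exactly sharp for this splitting property in
every rank. The proof shows that Casimir operators on $T(p\rho)$ impose
Pl\"ucker relations on a Frobenius twisted tensor product of exterior powers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple, simply connected algebraic group in characteristic $p>0$,
with Coxeter number $h$ and Steinberg module $\St$. Donkin's Tilting Module
Conjecture (TMC) \cite{Don} predicts that the projective indecomposable modules
for the Frobenius kernel $G_1$ are restrictions of indecomposable tilting modules.
It refines the Humphreys--Verma Conjecture, which asks only for some
$G$-structure. Both hold for $p\geq 2h-2$ by the work of Jantzen \cite{J}. Bendel,
Nakano, Pillen and Sobaje found that the TMC can fail in small characteristic
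\cite{BNPS0,BNPS2}. They also settled several groups of low rank \cite{BNPS1} and
lowered the general bound to $p\geq 2h-4$ \cite{BNPS3}. A recent survey is
\cite{BNPS4}.

This progress rests on an idea of Kildetoft--Nakano \cite{KN} and Sobaje
\cite{So}: certain natural maps split after tensoring with $\St$. The TMC is
equivalent to such a splitting for the maps from the relevant tilting modules
onto their simple heads of restricted highest weight
\cite[Section 4.1]{BNPS1}. Here we ask the same question for the endomorphisms
of the lifted projective modules, and answer it in type $\mathrm A$ for the
modules nearest to $\St$.

Call a dominant weight $\sigma$ \emph{small} if
$\langle\sigma,\alpha_0^\vee\rangle\leq p-1$, where $\alpha_0$ is the highest
short root. For such a weight set
\[
 Q_\sigma=T((p-1)\rho+\sigma),\qquad
 \overline Q_\sigma=Q_\sigma/(\rad\End_G Q_\sigma)\,Q_\sigma .
\]
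The module $Q_\sigma$ is projective and indecomposable over $G_1$, so the TMC
holds for these weights. A homomorphism is said to \emph{split} if its kernel and
its image are direct summands.

\begin{theorem}\label{T:main}
Let $G=\SL_n$ and let $p$ be odd. The following are equivalent.
\begin{itemize}
\item[(a)] $p\geq 2h-2$.
\item[(b)] For every small $\sigma$ and every $G$-homomorphism
$f:Q_\sigma^{\oplus a}\to Q_\sigma^{\oplus b}$, the map $\St\otimes f$ splits.
\item[(c)] For every small $\sigma$, the module $\St\otimes\overline Q_\sigma$
has a Weyl filtration.
\item[(d)] For every small $\sigma$, the module $\overline Q_\sigma$ has a Weyl
$p$-filtration.
\end{itemize}
If $h\leq p\leq 2h-3$, then {\rm(b)}, {\rm(c)} and {\rm(d)} already fail for
$Q_\rho=T(p\rho)$.
\end{theorem}

Condition (a) implies the others by known results, and the new content is the
converse. The prime $p=2h-3$ shows the contrast with the TMC. There the TMC holds
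\cite{BNPS3}, and hence $\St\otimes L(\lambda)$ is tilting for every restricted
$\lambda$ \cite{KN}. Nevertheless (b)--(d) fail.

Theorem~\ref{T:main} stops short of the conjectures themselves. The modules
$\overline Q_\sigma$ that we use are not simple, and we obtain no new case of,
and no counterexample to, the TMC or the Humphreys--Verma Conjecture. The theorem
does show that no argument yielding (b), (c) or (d) can work at any odd prime
below $2h-2$.

The closest earlier work on $\overline Q_\rho$ is due to Soergel. In category
$\mathcal O$, the endomorphism ring of the big projective module is the
coinvariant algebra, and the quotient by its augmentation ideal is a dual Verma
module \cite{Soe90}. For $p>h$ the endomorphism ring of $T(p\rho)$ is again the
coinvariant algebra \cite[19.8]{AJS}, and \cite{Soe00} develops the analogy in a
subquotient category around the Steinberg weight. The weight $p(\rho-\alpha_0)$
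on which our argument turns is not visible in that subquotient. The use of
Casimir operators on translation functors for $\GL_n$ is taken from
\cite{BK}.

\subsection{}
Section 2 fixes notation, introduces the functors $\Theta_j$ obtained by
translating and then dividing by a Casimir operator, and proves the easy
direction of Theorem~\ref{T:main}. Section 3 shows that each $\Theta_j$ produces
a twisted exterior power as a submodule. Section 4 treats type $\mathrm A_2$.
In Section 5 these results are combined to obtain the Pl\"ucker relations, and
Theorem~\ref{T:main} is proved in Section 6.

\section{Filtrations and Translation}

\subsection{Notation.}
We follow \cite{rags}. The field $k$ is algebraically closed of odd
characteristic $p$. The simple, induced, Weyl and indecomposable tilting modules
of highest weight $\lambda$ are $L(\lambda)$, $\nabla(\lambda)$,
$\Delta(\lambda)$ and $T(\lambda)$. We write $\chi(\lambda)$ for the Weyl
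character, $s(\lambda)$ for the sum over the Weyl group orbit, and $M^{(1)}$ for
the Frobenius twist. A \emph{Weyl $p$-filtration} has factors
$L(\lambda_0)\otimes\Delta(\nu)^{(1)}$ with $\lambda_0$ restricted. Good
$p$-filtrations are defined with $\nabla(\nu)$ in place of $\Delta(\nu)$. If
$\lambda_0$ is restricted, then the submodules of $L(\lambda_0)\otimes M^{(1)}$
are the modules $L(\lambda_0)\otimes N^{(1)}$ with $N\subseteq M$.

All the $\SL_n$-modules in Theorem~\ref{T:main} extend to $\GL_n$, and none of
the assertions is affected by the extension. So from now on $G=\GL_n=\GL(V)$,
where $V$ has basis $e_1,\dots,e_n$. Put
\[
 \Lambda^j=\Lambda^jV,\quad \omega_j=\epsilon_1+\dots+\epsilon_j,\quad
 \alpha_j=\epsilon_j-\epsilon_{j+1},\quad
 \rho=\omega_1+\dots+\omega_{n-1}.
\]
Thus $\alpha_0=\epsilon_1-\epsilon_n$, $h=n$ and $\St=L((p-1)\rho)$. The matrix
units in the Lie algebra are $e_{ab}$, and $f_j=e_{j+1,j}$.

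\subsection{The functors $\Theta_j$.}\label{S:Theta}
The \emph{class} of a weight $\mu$ is the multiset of residues modulo $p$ of the
entries of $\mu+\rho$. By the linkage principle every finite-dimensional
$G$-module is the direct sum of components indexed by classes. Let $\pr_\mu$ be
the projection onto the component for the class of $\mu$.

The Casimir element $C=\sum_{a,b}e_{ab}e_{ba}$ acts by $G$-endomorphisms. On a
weight space of weight $\mu$ it acts as
\begin{equation}\label{E:Cas}
 C=c(\mu)+2\sum_{a<b}e_{ba}e_{ab},\qquad
 c(\mu)=\sum_i\mu_i(\mu_i+n+1-2i).
\end{equation}
The scalar $c(\mu)\in k$ depends only on the class of $\mu$, and $C$ acts by
$c(\mu)$ on $L(\mu)$ and on $\nabla(\mu)$. Hence $C-c(\mu)$ is nilpotent on
$\pr_\mu N$ for every $N$.

For $0\leq j\leq n-1$ set
\[
 \kappa_j=(p-1)(\omega_1+\dots+\omega_j),\qquad L_j=L(\kappa_j),
\]
so that $L_0=k$ and $L_{n-1}=\St$. For $j\geq1$ set
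$\gamma_j=\kappa_j+\omega_j=\kappa_{j-1}+p\omega_j$ and define
\[
 \Theta_jN=\pr_{\gamma_j}(\Lambda^j\otimes N)\big/
 (C-c(\gamma_j))\pr_{\gamma_j}(\Lambda^j\otimes N).
\]
The Lie algebra acts trivially on a Frobenius twist, and adding $p$ times a
weight does not change a class. Therefore
\begin{equation}\label{E:linear}
 \Theta_j(N\otimes M^{(1)})\cong(\Theta_jN)\otimes M^{(1)},
\end{equation}
naturally in $N$ and $M$.

\begin{lemma}\label{L:sl2}
Let $N$ have a unique highest weight $\lambda\in\kappa_j+p\mathbb Z^n$, of
multiplicity one, and let $v$ be a highest weight vector of $\Lambda^j\otimes N$.
Then $f_jv$ is a nonzero element of
$(C-c(\gamma_j))\pr_{\gamma_j}(\Lambda^j\otimes N)$, and $v$ has nonzero image in
$\Theta_jN$.
\end{lemma}

\begin{proof}
Write $v=v'\otimes v''$ and $\gamma=\lambda+\omega_j$. Then $\gamma$ is in the
class of $\gamma_j$, and $p$ divides $\langle\gamma,\alpha_j^\vee\rangle$. Put
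$u=f_jv'\otimes v''$. The vector $f_jv=u+v'\otimes f_jv''$ is nonzero. We have
$e_{j,j+1}u=v$, and the other $e_{ab}$ with $a<b$ kill $u$. Also
$c(\gamma-\alpha_j)=c(\gamma)-2\langle\gamma,\alpha_j^\vee\rangle=c(\gamma)$ in
$k$. So \eqref{E:Cas} gives $(C-c(\gamma))u=2f_jv$. Now apply $\pr_{\gamma_j}$.
The last assertion holds because $C-c(\gamma)$ kills the weight space $kv$.
\end{proof}

\subsection{Levi subgroups.}\label{S:Levi}
Let $I$ be a set of consecutive simple roots. If all weights of $N$ are at most a
given weight $\lambda$, put $N^I=\bigoplus_{\mu\in\lambda-\mathbb NI}N_\mu$. This
is an exact functor to modules for the Levi subgroup attached to $I$, and it
commutes with tensor products. It sends $L(\lambda)$, $\Delta(\lambda)$ and
$T(\lambda)$ to the corresponding modules $L_I(\lambda)$, $\Delta_I(\lambda)$
and $T_I(\lambda)$ for the Levi subgroup. Moreover, restriction
$\End_GT(\lambda)\to\End T_I(\lambda)$ is surjective
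\cite[Proposition 1.5]{Don}.

A weight in $\lambda-\mathbb NI$ is in the class of $\lambda$ if and only if it
is so for the Levi subgroup. By \eqref{E:Cas}, the operator $C-c(\lambda)$ acts on
$N^I$ as the corresponding operator for the Levi subgroup. Consequently, if
$\alpha_j\in I$, then truncation carries $\Theta_j$ to the functor attached to
$\alpha_j$ in the Levi subgroup.

\subsection{The modules $Q_\sigma$.}
The next result is well known. We include the proof because we need the
construction. Normalize a small weight $\sigma$ as a partition with
$\sigma_n=0$, and let $j_1\geq\dots\geq j_r$ be its column lengths. Then
$r=\sigma_1\leq p-1$. Put $\sigma^{(i)}=\omega_{j_1}+\dots+\omega_{j_i}$ and
define
\[
 T_0=\St,\qquad
 T_i=\pr_{(p-1)\rho+\sigma^{(i)}}(\Lambda^{j_i}\otimes T_{i-1}).
\]

\begin{prop}\label{P:Q}
One has $T_r\cong Q_\sigma$. This module has character
$\chi((p-1)\rho)s(\sigma)$, and over $G_1$ it is the projective cover of
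$L((p-1)\rho+w_0\sigma)$.
\end{prop}

\begin{proof}
Each $T_i$ is tilting and is projective over $G_1T$. Suppose that
$\ch T_{i-1}=\chi((p-1)\rho)s(\sigma^{(i-1)})$. By Brauer's formula,
$\Lambda^{j_i}\otimes T_{i-1}$ has character $\sum\chi((p-1)\rho+\mu+\mu')$, where
$\mu\in W\sigma^{(i-1)}$ and $\mu'\in W\omega_{j_i}$. The class of
$(p-1)\rho+\mu+\mu'$ is the multiset of residues of $\mu+\mu'$, and the entries of
$\mu+\mu'$ lie in $[0,p-1]$. So the terms that survive the projection are those
with $\mu+\mu'\in W\sigma^{(i)}$. Each weight in this orbit arises once, since
$\mu'$ must be supported on the $j_i$ entries equal to $i$. The character formula
follows by induction.

The indecomposable $G_1T$-summand of $T_r$ containing the highest weight is
$\widehat Q_1((p-1)\rho+w_0\sigma)$. Its character is $\chi((p-1)\rho)$ times a
$W$-invariant element with nonnegative coefficients in which $e^\sigma$ occurs
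\cite[II.11.4--11.7]{rags}. So this summand is all of $T_r$.
\end{proof}

Suppose $p\geq n$ and take $\sigma=\rho$. The steps of the construction are
$\pr_{\gamma_j}(\Lambda^j\otimes-)$ for $j=n-1,\dots,1$. The operator
$C-c(\gamma_j)$ at step $j$ induces a nilpotent endomorphism $y_j$ of
$Q_\rho=T(p\rho)$. Since the steps are exact functors,
\begin{equation}\label{E:X}
 X:=\Theta_1\Theta_2\cdots\Theta_{n-1}\St\ \cong\
 Q_\rho\Big/\sum_{j=1}^{n-1}y_jQ_\rho .
\end{equation}

\subsection{The case $p\geq 2h-2$.}

\begin{prop}\label{P:large}
Let $p\geq 2h-2$ and let $\sigma$ be small. Then every subquotient $N$ of
$Q_\sigma^{\oplus a}$ has a Weyl $p$-filtration, and $\St\otimes N$ is tilting.
\end{prop}

\begin{proof}
Let $L(\mu_0)\otimes L(\nu)^{(1)}$ be a composition factor, with $\mu_0$
restricted. Then $p\langle\nu,\alpha_0^\vee\rangle\leq(p-1)h$, so
$\langle\nu+\rho,\alpha_0^\vee\rangle\leq 2h-2\leq p$. Hence
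$L(\nu)=\Delta(\nu)=\nabla(\nu)$, and a composition series of $N$ is both a Weyl
$p$-filtration and a good $p$-filtration. For $p\geq2h-2$, tensoring a module
that has a good $p$-filtration with $\St$ gives a module with a good filtration
\cite{And,KN}. This applies to $N$ and to its contravariant dual.
\end{proof}

\section{Twisted Exterior Powers}

\subsection{}
The partition $\kappa_j$ is a $p$-core, because its first column hook lengths are
$p-1,2p-1,\dots,jp-1$. So, for any general linear group of rank at least $j$, no
other partition of the same size is linked to it. It follows that
\begin{equation}\label{E:core}
 L(\kappa_j)=\Delta(\kappa_j)=\nabla(\kappa_j)
 \text{ is projective among polynomial modules.}
\end{equation}
By Steinberg's theorem, $L(\gamma_j)=L_{j-1}\otimes(\Lambda^j)^{(1)}$. One weight
space is enough to recognize this module.

\begin{prop}\label{P:simple}
Let $1\leq j\leq n-1$. A nonzero quotient of $\Delta(\gamma_j)$ in which
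$\gamma_j-\alpha_j$ is not a weight is simple.
\end{prop}

\begin{proof}
Write $\gamma=\gamma_j$. By contravariant duality it suffices to show that a
submodule $N\subseteq\nabla(\gamma)$ with $N_{\gamma-\alpha_j}=0$ lies in
$L(\gamma)$.

We use the usual model of $\nabla(\gamma)$ as a space of polynomials
$F(x_1,\dots,x_j)$ in covectors $x_i=(x_{i1},\dots,x_{in})$. These polynomials are
homogeneous in $x_i$ of degree equal to the $i$th entry of $\gamma$, and they are
invariant under $x_i\mapsto x_i+tx_{i'}$ for $i'<i$. In particular they have
degree $p$ in $x_j$.

Let $V'$ be the span of $e_j,\dots,e_n$. Specializing $x_i=e_i^*$ for $i<j$ gives
a $\GL(V')$-homomorphism $\nabla(\gamma)\to S^pV'$. The image of $N$ does not
contain the weight of $e_j^{p-1}e_{j+1}$. This weight occurs in the simple module
$S^pV'/V'^{(1)}$, so the image of $N$ lies in $V'^{(1)}$. The group $G$ is
transitive on linearly independent tuples $(x_1,\dots,x_{j-1})$, and these tuples
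are dense. Therefore every $F\in N$ has the form
\[
 F=\sum_{a=1}^nF_a\,x_{ja}^p,\qquad F_a\in S:=k[x_1,\dots,x_{j-1}].
\]
Invariance under $x_j\mapsto x_j+tx_i$ says that
\begin{equation}\label{E:syz}
 \sum_aF_a\,x_{ia}^p=0\qquad(1\leq i<j).
\end{equation}

Let $K$ be the space of all polynomials $\sum_aF_ax_{ja}^p$ satisfying
\eqref{E:syz}. The maximal minors of the $(j-1)\times n$ matrix $(x_{ia}^p)$
generate an ideal of the largest possible grade. So the Buchsbaum--Rim complex of
this matrix is exact \cite[Theorem A2.10]{Eis}, and its syzygies are generated by
those given by Cramer's rule. In other words, the $G$-homomorphism
\[
 \delta:S\otimes(\Lambda^j)^{(1)}\to K,\qquad
 g\otimes(e_{a_1}\wedge\dots\wedge e_{a_j})\mapsto
 g\cdot\det(x_{ia_l})_{1\leq i,l\leq j}^{\,p},
\]
is surjective.

The group $H=\GL_{j-1}$ acts by substitutions in $x_1,\dots,x_{j-1}$. The map
$\delta$ is a surjection of polynomial $H$-modules onto $K\otimes\det^{-p}$. Each
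$F\in N$ is a highest weight vector of weight $\kappa_{j-1}$ for $H$ in
$K\otimes\det^{-p}$. By \eqref{E:core} for $H$, taking highest weight vectors of
this weight is an exact functor on polynomial $H$-modules. Applied to $S$ it
gives the $G$-module $\nabla(\kappa_{j-1})=L_{j-1}$. Hence
\[
 N\subseteq\delta\big(L_{j-1}\otimes(\Lambda^j)^{(1)}\big)\cong L(\gamma).
 \qedhere
\]
\end{proof}

\subsection{}

\begin{prop}\label{P:iota}
For $1\leq j\leq n-1$ there is an injective $G$-homomorphism
\[
 \iota_j:L_{j-1}\otimes(\Lambda^j)^{(1)}\to\Theta_jL_j
\]
that maps the highest weight space onto the highest weight space.
\end{prop}

\begin{proof}
By Lemma~\ref{L:sl2}, the highest weight vector $v$ of $\Theta_jL_j$ is nonzero
and $f_jv=0$. So $v$ generates a nonzero quotient of $\Delta(\gamma_j)$ in which
$\gamma_j-\alpha_j$ is not a weight. Apply Proposition~\ref{P:simple}.
\end{proof}

\section{Type $\mathrm A_2$}

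\subsection{}
In this section $n=3$. Weights are restricted to $\SL_3$ and written in terms of
the fundamental weights.

\begin{prop}\label{P:A2}
One has $\Theta_2\St\cong\nabla(p-1,p)$ and
$\Theta_1\Theta_2\St\cong\nabla(p,p)$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:Q}, the module $T=\Lambda^2\otimes\St$ equals
$Q_{\omega_2}$, and its head and socle are both $L=L(p-2,p-1)$. There is an exact
sequence
\[
 0\to K\to T\to\nabla(p-1,p)\to0,
\]
where $K$ has a good filtration with factors $\nabla(p-2,p-1)$ and
$\nabla(p,p-2)$. Weyl's formula gives
\[
 \dim K=\tfrac12p(p-1)(2p-1)+p(p^2-1)=\tfrac12p(p-1)(4p+1).
\]
The only term in Jantzen's sum formula for $\Delta(p-2,p-1)$ is $\chi(-1,0)=0$.
So $\dim L=\frac12p(p-1)(2p-1)$.

Let $y=C-c(\gamma_2)$, so that $yT\subseteq K$. By Lemma~\ref{L:sl2}, the module
$yT$ contains the highest weight $(p,p-2)$ of $K$. It therefore has the
composition factor $L(p,p-2)=L(0,p-2)\otimes V^{(1)}$, of dimension
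$\frac32p(p-1)$. As $yT$ is both a submodule and a quotient of $T$, its head and
socle are isomorphic to $L$. It is not simple, so $L$ occurs in it at least
twice. Thus
\[
 \dim yT\geq\tfrac32p(p-1)+p(p-1)(2p-1)=\dim K .
\]
Hence $yT=K$, which proves the first isomorphism.

Next let $Y=\pr_{\gamma_1}(V\otimes\nabla(p-1,p))$. There is an exact sequence
\[
 0\to\nabla(p-2,p+1)\to Y\to\nabla(p,p)\to0 .
\]
The operator $C-c(\gamma_1)$ kills both ends. So it induces a homomorphism
$\phi:\nabla(p,p)\to\nabla(p-2,p+1)$, which is nonzero by Lemma~\ref{L:sl2}. It
remains to show that $\phi$ is surjective. The weight $(p-2,p+1)=(p,p)-\alpha_1$
has multiplicity one in $\nabla(p,p)$. By Frobenius reciprocity, the space of
such homomorphisms has dimension at most one. It is therefore enough to exhibit
one surjection.

Let $P$ be the minimal parabolic subgroup attached to $\alpha_1$, so that
$G/P=\mathbb P^2$. The induced $P$-module of highest weight $(p,p)$ has two
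composition factors. Its head is the induced $P$-module of highest weight
$(p-2,p+1)$. Its socle is the Frobenius twist of the module with weights
$\alpha_0$ and $\alpha_2$, and the latter module defines the tangent bundle
$\mathcal T$. We obtain an exact sequence
\[
 \nabla(p,p)\to\nabla(p-2,p+1)\to H^1(\mathbb P^2,\mathrm{Fr}^*\mathcal T).
\]
The Frobenius pullback of the Euler sequence is
$0\to\mathcal O\to\mathcal O(p)^{\oplus3}\to\mathrm{Fr}^*\mathcal T\to0$. It shows
that $H^1(\mathbb P^2,\mathrm{Fr}^*\mathcal T)=0$.
\end{proof}

\section{Pl\"ucker Relations}

\subsection{}
Let $n\geq3$ and $1\leq j\leq n-2$. Put $e=e_1\wedge\dots\wedge e_{j-1}$, and let
$P_j\subseteq\Lambda^j\otimes\Lambda^{j+1}$ be the submodule generated by the
three-term Pl\"ucker vector
\[
 \pi_j=\sum(e\wedge e_a)\otimes(e\wedge e_b\wedge e_c).
\]
The sum runs over the three cyclic permutations $(a,b,c)$ of $(j,j+1,j+2)$. Using
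\eqref{E:linear}, define
\[
 \psi_j=\Theta_j(\iota_{j+1})\circ(\iota_j\otimes1):\
 L_{j-1}\otimes(\Lambda^j\otimes\Lambda^{j+1})^{(1)}\to
 \Theta_j\Theta_{j+1}L_{j+1}.
\]

\begin{lemma}\label{L:psi}
The map $\psi_j$ vanishes on $L_{j-1}\otimes P_j^{(1)}$.
\end{lemma}

\begin{proof}
This submodule is generated by $v\otimes\pi_j$, where $v$ is a highest weight
vector of $L_{j-1}$. Let $I=\{\alpha_j,\alpha_{j+1}\}$, and consider the
corresponding subgroup $\SL_3$. The source and target of $\psi_j$ have the same
highest weight. The vector $v\otimes\pi_j$ lies in the $I$-truncation of the
source and is fixed by $\SL_3$.

The truncation $L_{j+1}^I$ is the Steinberg module for $\SL_3$. By
Section~\ref{S:Levi} and Proposition~\ref{P:A2}, the truncation of the target is
therefore $\nabla(p,p)$. This module has no nonzero fixed vectors.
\end{proof}

\subsection{}
Let $M=\Lambda^1\otimes\Lambda^2\otimes\dots\otimes\Lambda^{n-1}$. For a submodule
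$U\subseteq\Lambda^j\otimes\Lambda^{j+1}$, let $M[U]\subseteq M$ be obtained by
putting $U$ in place of these two factors. Set
\[
 \overline M=M\Big/\sum_{j=1}^{n-2}M[P_j].
\]

\begin{theorem}\label{T:Plucker}
Let $X=\Theta_1\cdots\Theta_{n-1}\St$. There is a $G$-homomorphism
$\overline M^{(1)}\to X$ that is an isomorphism on the weight spaces of weight
$p\rho$.
\end{theorem}

\begin{proof}
Put $X_j=\Theta_{j+1}\cdots\Theta_{n-1}\St$ and
$M_j=\Lambda^{j+1}\otimes\dots\otimes\Lambda^{n-1}$. We define homomorphisms
$\varphi_j:L_j\otimes M_j^{(1)}\to X_j$ by descending induction. Let
$\varphi_{n-1}$ be the identity of $\St$, and let $\varphi_{j-1}$ be the composite
\[
 L_{j-1}\otimes(\Lambda^j)^{(1)}\otimes M_j^{(1)}
 \xrightarrow{\ \iota_j\otimes1\ }\Theta_j(L_j\otimes M_j^{(1)})
 \xrightarrow{\ \Theta_j(\varphi_j)\ }X_{j-1}.
\]
By Lemma~\ref{L:sl2} and Proposition~\ref{P:iota}, each $\varphi_j$ is an
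isomorphism on highest weight spaces.

Applying the definition twice gives
$\varphi_{j-1}=\Theta_j\Theta_{j+1}(\varphi_{j+1})\circ(\psi_j\otimes1)$. By
Lemma~\ref{L:psi}, $\varphi_{j-1}$ vanishes on
$L_{j-1}\otimes(P_j\otimes M_{j+1})^{(1)}$. The isomorphism \eqref{E:linear} is
natural in the twisted factor. So if $\varphi_i$ vanishes on
$L_i\otimes U^{(1)}$ for a submodule $U\subseteq M_i$, then $\varphi_{i-1}$
vanishes on $L_{i-1}\otimes(\Lambda^i\otimes U)^{(1)}$. It follows that
$\varphi_0:M^{(1)}\to X$ vanishes on every $M[P_j]^{(1)}$.
\end{proof}

\subsection{}
The relations $P_j$ need not be all of the Pl\"ucker relations. They are enough,
however, in the one weight that matters.

\begin{lemma}\label{L:weight}
The multiplication map $M\to\nabla(\rho)$ induces an isomorphism
$\overline M_{\rho-\alpha_0}\cong\nabla(\rho)_{\rho-\alpha_0}$.
\end{lemma}

\begin{proof}
Let $K_j$ be the kernel of
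$\Lambda^j\otimes\Lambda^{j+1}\to\nabla(\omega_j+\omega_{j+1})$. By the
presentation of Schur functors in \cite[Theorem II.2.16]{ABW}, valid in every
characteristic, one has $\nabla(\rho)=M/\sum_jM[K_j]$.

The dominant weights of $\Lambda^j\otimes\Lambda^{j+1}$ are the weights
$\omega_{j-i}+\omega_{j+1+i}$ with $i\geq0$, where $\omega_0=0$. The corresponding
weight space of $K_j$ is zero for $i=0$ and is spanned by $\pi_j$ for $i=1$. So
every composition factor of $K_j/P_j$ has highest weight with $i\geq2$. Hence, for
every weight $\mu$ of $K_j/P_j$, the coefficient of $\alpha_j$ in
$\omega_j+\omega_{j+1}-\mu$ is at least $2$. The coefficient of $\alpha_j$ in
$\alpha_0$ is $1$. Thus $\rho-\alpha_0$ is not a weight of $M[K_j]/M[P_j]$ for any
$j$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The prime $p=2h-3$}

\begin{theorem}\label{T:critical}
Let $n\geq3$ and $p=2n-3$. Then $\Delta(\rho)$ is not simple, but the highest
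weight vector of $Q_\rho/\sum_jy_jQ_\rho$ generates the simple module
$L(\rho)^{(1)}$.
\end{theorem}

\begin{proof}
We have $\langle2\rho,\alpha_0^\vee\rangle=p+1$, and
$\langle2\rho,\alpha^\vee\rangle\leq p-1$ for every other positive root $\alpha$.
So Jantzen's sum formula \cite[II.8.19]{rags} for $\Delta(\rho)$ has the single
term $\chi(\rho-\alpha_0)$. The weight $\rho-\alpha_0$ is dominant and lies in the
lowest alcove. Hence $\rad\Delta(\rho)=L(\rho-\alpha_0)$.

The highest weight vector of $\overline M$ generates a quotient $N$ of
$\Delta(\rho)$. The image of $N$ in $\nabla(\rho)$ is $L(\rho)$, and by
Lemma~\ref{L:weight} the kernel of $N\to L(\rho)$ does not have the weight
$\rho-\alpha_0$. So $N=L(\rho)$. Since $p\geq n$, the result follows from
\eqref{E:X} and Theorem~\ref{T:Plucker}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Assume (a). Proposition~\ref{P:large} gives (c) and (d). It also shows that the
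kernel, image and cokernel of $\St\otimes f$ are tilting. Short exact sequences of
tilting modules split, so (b) holds.

The module $\overline Q_\sigma$ is the cokernel of the map
$Q_\sigma^{\oplus a}\to Q_\sigma$ given by a basis of $\rad\End_GQ_\sigma$. So (b)
implies (c) for each individual $\sigma$. It remains to show that (c) and (d) fail
when $p\leq2n-3$.

Put $m=(p+3)/2$, so that $3\leq m\leq\min(n,p)$ and $p=2m-3$. Let
$I=\{\alpha_1,\dots,\alpha_{m-1}\}$. Let $\sigma$ be any small weight with
$\langle\sigma,\alpha^\vee\rangle=1$ for all $\alpha\in I$. One can take
$\sigma=\omega_1+\dots+\omega_{m-1}$, and if $p\geq n$ one can take $\sigma=\rho$.
Put $\lambda=(p-1)\rho+\sigma$. Below, modules with subscript $I$ are modules for
$\SL_m$.

By Section~\ref{S:Levi}, we have $Q_\sigma^I=T_I(p\rho)$, and the nilpotent
endomorphisms $y_1,\dots,y_{m-1}$ of this module extend to $Q_\sigma$. The
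extensions are not units, so they lie in the radical of the local ring
$\End_GQ_\sigma$. Hence $\overline Q_\sigma^{\,I}$ is a quotient of
$T_I(p\rho)/\sum_jy_jT_I(p\rho)$. Nilpotent endomorphisms vanish on the
one-dimensional highest weight space, so $\overline Q_\sigma$ has a nonzero vector
$v$ of weight $\lambda$. Let $N$ be the $G$-submodule generated by $v$. Then $N^I$
is the $\SL_m$-submodule generated by $v$, and Theorem~\ref{T:critical} gives
\begin{equation}\label{E:dim}
 \dim N^I=\dim L_I(\rho)<\dim\Delta_I(\rho).
\end{equation}

Suppose that $\St\otimes\overline Q_\sigma$ has a Weyl filtration. Its highest
weight vector then generates a copy of $\Delta((p-1)\rho+\lambda)$, and this copy
lies in $\St\otimes N$. Truncation gives an inclusion
\[
 \St_I\otimes\Delta_I(\rho)^{(1)}\cong\Delta_I((p-1)\rho+p\rho)
 \subseteq\St_I\otimes N^I,
\]
where the isomorphism is \cite[II.3.19]{rags}. This contradicts \eqref{E:dim}, so
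(c) fails.

Finally, suppose that $\overline Q_\sigma$ has a Weyl $p$-filtration. Write
$\lambda=\lambda_0+p\nu$ with $\lambda_0$ restricted. The factor of the filtration
containing the weight $\lambda$ is $L(\lambda_0)\otimes\Delta(\nu)^{(1)}$. It is
generated by its highest weight vector, so it is a quotient of $N$. On $\SL_m$ the
weight $\lambda_0$ is zero and $\nu$ is $\rho$. So $\Delta_I(\rho)^{(1)}$ is a
quotient of $N^I$. This again contradicts \eqref{E:dim}, and (d) fails. \qed

\end{document}
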